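\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}
\def\O{{\mathcal O}}

\begin{document}

\title{A short classification of Steiner bundles with maximal
jumping locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arrondo proved that a Steiner bundle on $\P^n$ whose locus of jumping
pairs has the largest possible dimension belongs to one of four
families of generalized Schwarzenberger bundles. We give a short proof
of this theorem, valid in any characteristic. It rests on Hopf's
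dimension count for bilinear maps without zero divisors, and uses
neither elementary transformations of bundles nor the classification
of varieties of minimal degree.
\end{abstract}

\leftline{2020 Mathematics subject classification: 14J60, 14N05}

\section*{Introduction}

The bundles of rank $n$ on $\P^n$ that Schwarzenberger \cite{Sch}
attached to rational normal curves are the first examples of what
Dolgachev and Kapranov \cite{DK} named Steiner bundles, that is, vector
bundles $F$ fitting in an exact sequence
$$0\to\O_{\P^n}(-1)^{\oplus s}\to\O_{\P^n}^{\oplus t}\to F\to0.$$
Vall\`es \cite{V} showed that, in rank $n$, they are the only ones with
infinitely many unstable hyperplanes (see also Ancona and Ottaviani
\cite{AO}).

In \cite{A}, Arrondo extended this result to any rank. He attached a
Schwarzenberger bundle to each triplet $(X,L,M)$ formed by a projective
variety and two globally generated bundles, and he replaced the unstable
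hyperplanes by a locus $\tilde J(F)$ of jumping pairs. For $s\ge2$ this
locus has dimension at most $t-n-s+1$. His main theorem (\cite{A}
Theorem 3.7) says that, when equality holds, $F$ is the Schwarzenberger
bundle of an explicit triplet, in which $X$ is a rational normal curve,
a rational normal scroll or the Veronese surface. The classification was
later extended, in characteristic zero, to Grassmannians \cite{AM} and to
other smooth projective varieties \cite{AMS}.

The proof in \cite{A} runs two inductions, one lowering $s$ and one
lowering $n$. It follows $\tilde J(F)$ through the resulting linear
projections, deduces that it is a variety of minimal degree, and then
goes through the Del Pezzo--Bertini list of such varieties. An induction
of this kind is also the method of \cite{AM}. A shorter route, sketched
in \cite{A} Remark 3.10, starts from the theorem of Vall\`es and leads
again to varieties of minimal degree. This raises the following:

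\begin{question}\label{question}
Can the classification be read directly from the matrix of linear forms
that defines $F$?
\end{question}

We show that it can. The jumping pairs are the matrices of rank one in a
linear space of matrices, and one inequality (Lemma \ref{hopf}) bounds
the part of that space supported on a given set of rows and columns.
Bundles with $n=1$ or $s=2$ are covered by the splitting of bundles on
$\P^1$. If $\tilde J(F)$ is a curve, the inequality gives the degrees of
its two projections, and these determine $F$. In the remaining case, it
forces the tangent spaces at three general points to meet in pairs, and
the intersections leave room only for the symmetric $3\times3$ matrices.
Beyond basic facts on dimension, tangent spaces and curves, the splitting
theorem on $\P^1$ is the only result we quote. In particular, the case of
rank $n$ is proved here as well.

Several ingredients are not new. The description of $\tilde J(F)$ as a
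linear section of a Segre variety comes from \cite{AO} and \cite{A}. The
statements of Section 2 are essentially Lemma 2.7 and Theorem 2.8 of
\cite{A}; we prove the lemma by the classical argument for Hopf's bound
\cite{Ho} over an algebraically closed field. That bound was recently
applied to loci of rank one matrices, for a different problem, in
\cite{DPW}. Our matrices are the $1$-generic matrices of Eisenbud
\cite{E}, who bounds the codimension of their rank loci and, as far as I
recall, also relates the extremal case to varieties of minimal degree.
The general position of unstable hyperplanes, which reappears in
Proposition \ref{curve}, is known from \cite{AO}. Finally, recognizing the
Veronese surface by the incidence of its tangent planes is an idea that
goes back to Del Pezzo and Terracini. The contribution of this note is
the direct passage from the inequality to the classification, in
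Propositions \ref{curve} and \ref{surface}.

The first section translates Steiner bundles into bilinear maps and lists
the four families. The second proves the inequality and settles the cases
$n=1$ and $s=2$. The third treats the other two cases, concludes the
classification (Theorem \ref{main}) and recovers $X$ from the bundle
(Corollary \ref{torelli}).

\section{Steiner bundles and multiplication maps}

\noindent{\bf General notation.} The ground field is algebraically
closed, of any characteristic. As in \cite{A}, the points of $\P(V)$ are
the lines in $V^*$. We assume $n\ge1$ and put $U=H^0(\O_{\P^n}(1))^*$.
Thus the points of $\P^n$ are the lines $[u]$ in $U$, and $\P(U)$ is the
dual projective space.

\begin{definition}
An {\it $(s,t)$-Steiner bundle} on $\P^n$ is a vector bundle $F$ given by
an exact sequence
$$0\to S\otimes\O_{\P^n}(-1)\to T\otimes\O_{\P^n}\to F\to0,
\qquad \dim S=s,\quad\dim T=t.$$
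It is {\it reduced} if $H^0(F^*)=0$. We always assume $s\ge2$.
\end{definition}

The first map of the sequence amounts to a linear map
$$\mu:S\otimes U\to T.$$
Its injectivity on every fiber means that $\mu$ has {\it no zero
divisors}: $\mu(v\otimes u)\ne0$ whenever $v\ne0$ and $u\ne0$.
Conversely, any such $\mu$ defines a Steiner bundle. The dual sequence
gives $H^0(F^*)=\ker\mu^*$, so $F$ is reduced exactly when $\mu$ is
surjective.

\begin{definition}
Let $L,M$ be globally generated line bundles on a projective variety $X$.
We say that $F$ is the {\it Schwarzenberger bundle} of $(X,L,M)$ if there
are isomorphisms $S\cong H^0(L)$, $U\cong H^0(M)$ and
$T\cong H^0(L\otimes M)$ turning $\mu$ into the multiplication of
sections.
\end{definition}

The families in the classification are the following (\cite{A} Examples
1.7--1.10). On a rational normal scroll, $h$ denotes the hyperplane class
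and $f$ the class of a fiber.

\begin{example}\label{excurve}
The triplet $(\P^1,\O_{\P^1}(s-1),\O_{\P^1}(n))$. Here $t=s+n$, and $F$ is
the classical Schwarzenberger bundle.
\end{example}

\begin{example}\label{exline}
The triplet $(X,\O_X(h-f),\O_X(f))$, where $X=\P(E)$ is the smooth
rational normal scroll of a bundle $E=\bigoplus\O_{\P^1}(a_i)$ with all
$a_i\ge1$. Here $n=1$, and $X$ has degree $s$ and dimension $t-s$.
\end{example}

\begin{example}\label{expencil}
The triplet $(X,\O_X(f),\O_X(h-f))$, for the same scrolls. Here $s=2$, and
$X$ has degree $n+1$ and dimension $t-n-1$.
\end{example}

\begin{example}\label{exveronese}
The triplet $(\P^2,\O_{\P^2}(1),\O_{\P^2}(1))$. Here $s=3$, $n=2$ and
$t=6$.
\end{example}

\section{Jumping pairs and their tangent spaces}

From now on $F$ is an $(s,t)$-Steiner bundle on $\P^n$, and we set
$$d=t-n-s+1,\qquad W={\rm Im}\,\mu^*\subset S^*\otimes U^*.$$
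Thus $\dim W\le t$, with equality exactly when $F$ is reduced. We regard
the elements of $W$ as bilinear forms on $S\times U$ or, after choosing
bases, as $s\times(n+1)$ matrices.

\begin{definition}
A {\it jumping pair} of $F$ is a point $[\alpha\otimes\beta]$ of the Segre
variety $\P(S)\times\P(U)$ such that $\alpha\otimes\beta\in W$. The
jumping pairs form a scheme $\tilde J(F)$, defined in the space of lines
of $W$ by the $2\times2$ minors. Its projections to $\P(S)$ and $\P(U)$
are denoted by $\pi_1$ and $\pi_2$.
\end{definition}

In \cite{A} one asks that $\alpha\otimes\beta$ map to zero in $H^1(F^*)$.
This is the same condition, because $H^1(F^*)=(S^*\otimes U^*)/W$.

\begin{remark}\label{symmetry}
Exchanging $S$ and $U$ gives an $(n+1,t)$-Steiner bundle on $\P^{s-1}$
with the same $d$, the same $W$ and the same jumping pairs. This is the
symmetry to which we refer below.
\end{remark}

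For subspaces $A\subset S^*$ and $B\subset U^*$, put
$$W(A,B)=W\cap(A\otimes U^*+S^*\otimes B).$$
In suitable bases, these are the matrices of $W$ supported on the union of
$\dim A$ given rows and $\dim B$ given columns. In this notation, a
nonzero vector will stand for the line it spans.

\begin{lemma}\label{hopf}
Let $A\subsetneq S^*$ and $B\subsetneq U^*$ be subspaces of dimensions
$a,b\ge0$. Then
$$\dim W(A,B)\le\dim W-s-n+a+b\le d-1+a+b.$$
In particular, taking $a=b=0$, we have $d\ge1$.
\end{lemma}

\begin{proof}
The space $W(A,B)$ is the kernel of the restriction of the forms of $W$ to
$A^\perp\times B^\perp$. Since $\mu$ has no zero divisors, the restricted
forms have no common zero on the Segre variety of $A^\perp\otimes B^\perp$,
which has dimension $r=(s-a-1)+(n-b)$. Any $r$ linear forms have a common
zero on a projective variety of dimension $r$. Hence the restriction has
rank at least $r+1=s+n-a-b$.
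\end{proof}

\begin{corollary}\label{bound}
We have $\dim\tilde J(F)\le d$. If $\tilde J(F)$ has an irreducible
component $X$ of dimension $d$, then $F$ is reduced, $\tilde J(F)$ is
smooth along $X$, and $\dim W(\alpha,\beta)=d+1$ for every
$[\alpha\otimes\beta]\in X$.
\end{corollary}

\begin{proof}
The tangent space at $\alpha\otimes\beta$ to the cone over the Segre
variety is $\alpha\otimes U^*+S^*\otimes\beta$. So the tangent space to
the cone over $\tilde J(F)$ is $W(\alpha,\beta)$. For any component $X$
through $[\alpha\otimes\beta]$, Lemma \ref{hopf} gives
$$\dim X+1\le\dim W(\alpha,\beta)\le\dim W-s-n+2\le d+1.$$
If $\dim X=d$, equality holds throughout, which proves the other
assertions.
\end{proof}

For the smallest values of $n$ and $s$ we use Grothendieck's theorem:
every vector bundle on $\P^1$ is a direct sum of line bundles (see
\cite{HM} for a proof over any field).

\begin{proposition}\label{scroll}
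Let $F$ be reduced. If $n=1$, then $F$ is as in Example \ref{exline}. If
$s=2$, then $F$ is as in Example \ref{expencil}.
\end{proposition}

\begin{proof}
By symmetry we may assume $n=1$. Then $F=\bigoplus\O_{\P^1}(a_i)$, and all
$a_i\ge1$ because $H^0(F^*)=0$. The resolution identifies $T$ with
$H^0(F)$, and $S\otimes\O_{\P^1}(-1)$ with the kernel of the evaluation
map $H^0(F)\otimes\O_{\P^1}\to F$.

Identify $U$ with $H^0(\O_{\P^1}(1))$ in such a way that $u$ vanishes at
$[u]$. The sections of $F$ vanishing at $[u]$ are those of
$u\cdot H^0(F(-1))$, so multiplication maps
$H^0(F(-1))\otimes\O_{\P^1}(-1)$ isomorphically onto the same kernel.
Hence $S\cong H^0(F(-1))$, and $\mu$ is the multiplication
$$H^0(F(-1))\otimes H^0(\O_{\P^1}(1))\to H^0(F).$$
On $X=\P(F)$, this is
$H^0(\O_X(h-f))\otimes H^0(\O_X(f))\to H^0(\O_X(h))$.
\end{proof}

\section{Steiner bundles attaining the bound}

We first consider the case $d=1$, in which $F$ has rank $n$.

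\begin{proposition}\label{curve}
If $\dim\tilde J(F)=d=1$, then $F$ is as in Example \ref{excurve}.
\end{proposition}

\begin{proof}
By Lemma \ref{hopf}, each $W(0,\beta)$ has dimension at most one, so
$\pi_2$ is injective. We claim the following.

\begin{enumerate}
\item[$(*)$] {\it Let $1\le m\le s-1$, and let
$x_i=[\alpha_i\otimes\beta_i]$, $i=1,\dots,m$, be jumping pairs with
$\alpha_1,\dots,\alpha_m$ independent. Then the preimage under $\pi_1$ of
the span of $[\alpha_1],\dots,[\alpha_m]$ is the reduced scheme
$\{x_1,\dots,x_m\}$.}
\end{enumerate}

Indeed, let $A=\langle\alpha_1,\dots,\alpha_m\rangle$. The preimage is
defined by the $2\times2$ minors in the space of lines of $W(A,0)$. Lemma
\ref{hopf} gives $\dim W(A,0)\le m$, so $W(A,0)$ consists of the tensors
$\sum c_i\,\alpha_i\otimes\beta_i$. Such a tensor is a matrix with rows
$c_1\beta_1,\dots,c_m\beta_m,0,\dots,0$, and its minors are the
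coordinates of the $c_ic_j\,\beta_i\wedge\beta_j$. Since $\pi_2$ is
injective, $\beta_i\wedge\beta_j\ne0$ for $i\ne j$. So the minors generate
the ideal $(c_ic_j)_{i\ne j}$ of the coordinate points, which proves $(*)$.

Let $X$ be a one-dimensional component of $\tilde J(F)$. By Corollary
\ref{bound}, it is a smooth curve in $\P(T)$. Let $L$ and $M$ be the
pullbacks to $X$ of $\O(1)$ under $\pi_1$ and $\pi_2$. Applying $(*)$ for
$m=1,\dots,s-1$ in turn, we see that any $s$ distinct jumping pairs have
independent images in $\P(S)$. Hence $S\to H^0(L)$ is injective. Moreover,
$(*)$ for $m=s-1$ gives
$$L\cong\O_X(x_1+\dots+x_{s-1})$$
for any distinct $x_1,\dots,x_{s-1}\in X$. It follows that
$h^0(\O_X(x_1))\ge s-(s-2)=2$. Therefore $X\cong\P^1$,
$L\cong\O_{\P^1}(s-1)$ and $S=H^0(L)$. By symmetry, $M\cong\O_{\P^1}(n)$
and $U=H^0(M)$.

The composition of $\mu$ with the restriction $T\to H^0(L\otimes M)$ is
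the multiplication of binary forms, which is surjective. Since
$t=s+n=h^0(L\otimes M)$, the restriction is an isomorphism.
\end{proof}

In higher dimension, four points of $\tilde J(F)$ will be enough to
determine $W$.

\begin{proposition}\label{surface}
If $\dim\tilde J(F)=d\ge2$, $s\ge3$ and $n\ge2$, then $F$ is as in Example
\ref{exveronese}.
\end{proposition}

\begin{proof}
Let $X$ be an irreducible component of $\tilde J(F)$ of dimension $d$. We
first check that neither $\pi_1(X)$ nor $\pi_2(X)$ lies in a line.
Otherwise, up to symmetry, the cone over $X$ lies in some $W(A,0)$ with
$\dim A=2$. This space has dimension at most $d+1$ by Lemma \ref{hopf}, so
it equals the cone. But a linear subspace of a Segre variety lies in a
fiber of one of the two projections. The cone is then contained in some
$W(\alpha,0)$ or $W(0,\beta)$, which is impossible because these have
dimension at most $d$.

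Since $X$ is irreducible, we can therefore choose three points
$[\alpha_i\otimes\beta_i]\in X$ such that both
$A=\langle\alpha_1,\alpha_2,\alpha_3\rangle$ and
$B=\langle\beta_1,\beta_2,\beta_3\rangle$ have dimension three. By
Corollary \ref{bound}, each $W_i=W(\alpha_i,\beta_i)$ has dimension $d+1$.
For $i\ne j$, both $W_i$ and $W_j$ lie in
$W(\langle\alpha_i,\alpha_j\rangle,\langle\beta_i,\beta_j\rangle)$, which
has dimension at most $d+3$ by Lemma \ref{hopf}. Hence
$$\dim(W_i\cap W_j)\ge2(d+1)-(d+3)=d-1.$$
Extend the $\alpha_i$ and the $\beta_i$ to bases. The matrices of $W_i$
are supported on the union of row $i$ and column $i$, so
$$W_i\cap W_j\subset
\langle\alpha_i\otimes\beta_j,\ \alpha_j\otimes\beta_i\rangle.$$
The following six summands thus involve disjoint sets of entries:
$$W'=\bigoplus_{i=1}^3\langle\alpha_i\otimes\beta_i\rangle\ \oplus
\bigoplus_{1\le i<j\le3}(W_i\cap W_j)\ \subset\ W\cap(A\otimes B).$$
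In particular, $\dim W'\ge3+3(d-1)=3d$.

If $A\ne S^*$, Lemma \ref{hopf} gives $3d\le\dim W(A,0)\le d+2$,
contradicting $d\ge2$. So $s=3$ and, by symmetry, $n=2$. Now
$3d\le\dim W=t=d+4$, which forces $d=2$, $t=6$ and $W=W'$.

By the first paragraph, $X$ has a point $[\alpha\otimes\beta]$ such that
no coordinate of $\alpha$ or $\beta$ vanishes. Rescaling the bases, we may
assume $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$. The component of
$\alpha\otimes\beta\in W'$ in $W_i\cap W_j$ is then
$\alpha_i\otimes\beta_j+\alpha_j\otimes\beta_i$. So $W$ contains all the
symmetric $3\times3$ matrices and, having dimension six, consists of them.

Identify $S$ and $U$ by means of the dual bases. Then $\ker\mu=W^\perp$ is
spanned by the tensors $v\otimes u-u\otimes v$. Since $\mu$ is surjective,
it is the multiplication $U\otimes U\to{\rm Sym}^2U$ of linear forms in
three variables.
\end{proof}

We can now conclude, answering Question \ref{question}.

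\begin{theorem}[\cite{A} Theorem 3.7]\label{main}
Suppose that $s\ge2$ and that the jumping pairs of an $(s,t)$-Steiner
bundle $F$ on $\P^n$ form a locus of dimension $t-n-s+1$. Then $F$ is the
Schwarzenberger bundle of one of the triplets in Examples \ref{excurve},
\ref{exline}, \ref{expencil} and \ref{exveronese}.
\end{theorem}

\begin{proof}
We have $d\ge1$ by Lemma \ref{hopf}, and $F$ is reduced by Corollary
\ref{bound}. Apply Proposition \ref{scroll} if $n=1$ or $s=2$, Proposition
\ref{curve} if $d=1$, and Proposition \ref{surface} otherwise.
\end{proof}

The proof in \cite{A} also shows that $\tilde J(F)$ has no components
other than $X$. This Torelli-type statement follows from our argument too.

\begin{corollary}\label{torelli}
Let $F$ be the Schwarzenberger bundle of a triplet $(X,L,M)$ from Examples
\ref{excurve}--\ref{exveronese}. Then $\tilde J(F)$ has dimension
$t-n-s+1$ and coincides, as a scheme, with $X$ embedded by $L\otimes M$.
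\end{corollary}

\begin{proof}
In each example $\mu$ is surjective, $L\otimes M$ is very ample and
$\dim X=d$. Evaluation at a point of $X$ is a form of rank one on
$S\times U$, so $X\subset\tilde J(F)$. By Corollary \ref{bound}, $X$ is a
component along which $\tilde J(F)$ is smooth. It remains to see that
every jumping pair lies on $X$.

In Example \ref{excurve}, suppose that $x_1\notin X$ is a jumping pair,
and take distinct $x_2,\dots,x_{s-1}\in X$. Their images in $\P(S)$ are
independent, as we saw in the proof of Proposition \ref{curve}. Then $(*)$
gives $\deg L=s-2$, which is false.

In Example \ref{exline} we have $\dim U=2$. So a nonzero element of $T^*$
gives a form of rank one exactly when it kills $\mu(S\otimes u)$ for some
$u\ne0$. The space $\mu(S\otimes u)$ consists of the linear equations of
the fiber $\{u=0\}$ of the scroll, so every jumping pair lies on a fiber.
Example \ref{expencil} follows by symmetry.

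In Example \ref{exveronese}, the symmetric matrices of rank one are the
tensors $\alpha\otimes\alpha$, which form the Veronese surface.
\end{proof}

\end{document}
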